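\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\heading}[1]{\par\bigskip\refstepcounter{section}%
  \noindent\textbf{\thesection\ - #1.}\ }
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nul}{Nul}
\DeclareMathOperator{\Tr}{Tr}

\title{The Morse index of the critical catenoid via the flat cylinder.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We give a short proof that the critical catenoid has
Morse index $4$ and nullity $2$, by comparing its second variation with a
quadratic form with constant coefficients on a flat cylinder.

\heading{The critical catenoid and its Morse index}
A compact surface $\Sigma$, properly embedded in the closed unit ball
$B\subset\mathbb{R}^3$, is called \emph{free boundary minimal} if its area is
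stationary under all deformations that keep $\partial\Sigma$ in $\partial B$.
Much of the current interest in these surfaces stems from their link with the
Steklov problem, developed by Fraser \& Schoen in \cite{FSI} and \cite{FSII}.

Fix a unit normal field $N$ on such a surface and write $A$ for the shape
operator. The second variation of area along $fN$ is $S(f,f)$, where (see
\cite{MNS})
\[
S(f,g):=\int_\Sigma\big(\langle\nabla f,\nabla g\rangle-\Tr(A^2)fg\big)\,\mathrm{dA}
-\int_{\partial\Sigma}fg\,\mathrm{dl},\qquad f,g\in C^\infty(\Sigma).
\]
The \emph{Morse index} $\Ind(\Sigma)$ counts, with multiplicity, the negative
eigenvalues of $S$ relative to $L^2(\Sigma)$. By the min-max principle, it is
also the largest dimension of a subspace of $C^\infty(\Sigma)$ on which $S$ is
negative definite. The \emph{nullity} $\Nul(\Sigma)$ is the dimension of the
null space $\{f\mid S(f,g)=0\text{ for all }g\}$. Both numbers therefore depend
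on $S$ alone, and may be computed using whichever inner product is convenient.

Let $L$ be the positive root of $L=\coth(L)$ and put $R:=L\cosh(L)$. The
\emph{critical catenoid} $\Sigma_c$ is the image of the cylinder
$C:=[-L,L]\times S^1$ under
\[
\Phi(x,\theta):=\frac1R\big(x,\cosh(x)\cos(\theta),\cosh(x)\sin(\theta)\big).
\]
The purpose of this note is to give an elementary proof of

\begin{theorem}\label{Main}
$\Ind(\Sigma_c)=4$ and $\Nul(\Sigma_c)=2$.
\end{theorem}

The value of the index was found independently by Smith \& Zhou \cite{SZ},
Devyver \cite{Devyver} and Tran \cite{Tran}, and that of the nullity by
M\'aximo, Nunes \& Smith \cite{MNS}. None of these results is used below.

The earlier computations of the index that we know of are of two kinds. Those of
the first kind analyse the Jacobi operator, which has variable coefficients, one
Fourier mode at a time. Smith \& Zhou follow solutions of Riccati equations as
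the spectral parameter varies. Devyver and Tran pass to the Steklov problem of
the Jacobi operator, which requires a separate treatment of its Dirichlet kernel.
The streamlined version of Smith, Stern, Tran \& Zhou
\cite[Sections 2.3 and 2.4]{SSTZ} combines explicit Jacobi fields in the modes
$0$, $1$ and $2$ with Riccati comparisons and a shooting argument. Dorofeev \&
Pigazzini \cite{DP} likewise treat these three modes in turn in their recent
proof of the hyperbolic analogue. The proof of Medvedev \cite{Medvedev} is of the
second kind. It rests on Lima's theorem \cite{Lima}, which bounds the index of
the area by that of the energy plus the dimension of the moduli space. Tran
\cite{TranII} remarks that an equivariant refinement of this comparison can also
be used.

By contrast, the index of the Clifford torus in $S^3$ is simply read off from the
spectrum of a flat laplacian. We show that the same can be done for $\Sigma_c$.
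On the flat cylinder $C$, the only non-constant coefficient of $S$ is a potential
with values in $(0,2]$. When this potential is deleted, the spectrum becomes
\[
-1,\ 0,\ 0,\ 0,\ 1,\ 1,\quad\text{followed by numbers greater than }2.
\]
Restoring it makes the first four eigenvalues negative and leaves those after the
sixth positive. Since rotations supply two zero eigenvalues, these can only be
the fifth and the sixth, and the theorem follows. Thus one list of eigenvalues
gives both bounds for the index, as well as the nullity, and the only
differential equation to be solved is $-\phi''=\mu\phi$.

We have not seen this comparison elsewhere, but its ingredients are familiar.
Conformal changes of metric are a standard tool in index computations (see
Montiel \& Ros \cite{MR}), and Carlotto, Schulz \& Wiygul
\cite[Appendix C]{CSW} study the Jacobi operator of the catenoid in the flat
metric. The form obtained by deleting the potential is that of the Steklov
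problem, and its null space contains the coordinate functions (see \cite{FSI}).
It also enters Medvedev's proof, there by way of the energy. Coordinate functions
serve as negative directions in \cite{DP}. Finally, playing an upper bound for
$\Ind+\Nul$ against the rotations is a known device, used for instance by Platt,
Schulz \& Wood \cite{PSW} for surfaces with at least three boundary components.

\heading{Proof of Theorem \ref{Main}}
We identify $\Sigma_c$ with $C$ by means of $\Phi$. The induced metric is
$R^{-2}\cosh^2(x)(dx^2+d\theta^2)$ and the principal curvatures are
$\pm R/\cosh^2(x)$, so that $\Tr(A^2)\,\mathrm{dA}=2\cosh^{-2}(x)\,dx\,d\theta$
and $\mathrm{dl}=L^{-1}d\theta$. As the Dirichlet integral is conformally
invariant,
\begin{equation}\label{Split}
S(f,g)=Q(f,g)-\int_C\frac{2fg}{\cosh^2(x)}\,dx\,d\theta,
\end{equation}
where
\[
Q(f,g):=\int_C(f_xg_x+f_\theta g_\theta)\,dx\,d\theta
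-\frac1L\int_{\partial C}fg\,d\theta.
\]
From now on, norms, orthogonality and eigenvalues on $C$ refer to the flat
measure $dx\,d\theta$. By \eqref{Split}, every smooth $f\neq0$ satisfies
\begin{equation}\label{Compare}
Q(f,f)-2\|f\|^2\leq S(f,f)<Q(f,f).
\end{equation}

The eigenfunctions of $Q$ are those of $-\partial_x^2-\partial_\theta^2$ with the
Robin condition $f=\pm Lf_x$ along $x=\pm L$. Separating variables leads to the
Sturm--Liouville problem
\begin{equation}\label{Interval}
-\phi''=\mu\phi,\qquad \phi(\pm L)=\pm L\phi'(\pm L).
\end{equation}
As for any regular problem with separated boundary conditions, its eigenvalues
are simple and tend to $+\infty$, and its eigenfunctions form an orthogonal basis
of $L^2([-L,L])$ (see \cite[Chapter V]{CH}).

\begin{lemma}\label{Spectrum}
The functions $\cosh(x)$ and $x$ solve \eqref{Interval} with $\mu=-1$ and $\mu=0$
respectively. Every other eigenvalue of \eqref{Interval} is greater than $2$.
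\end{lemma}

\begin{proof}
The first assertion is immediate from $L=\coth(L)$. Let $\phi$ be an
eigenfunction with some other eigenvalue $\mu$. Since $\mu$ is simple and the
problem is invariant under $x\mapsto-x$, $\phi$ is even or odd. Being orthogonal
to both $\cosh(x)$ and $x$, it must in either case vanish somewhere in $(0,L)$.
The functions $1$, $x$, $\cosh(kx)$ and $\sinh(kx)$ have no zeros there, so
$\mu=k^2$ for some $k>0$, and $\phi$ is a multiple of $\sin(kx)$ or $\cos(kx)$.

For $\sin(kx)$, the zero in $(0,L)$ forces $kL>\pi$. For $\cos(kx)$, it forces
$kL>\pi/2$, and the boundary condition then gives $\tan(kL)=-1/(kL)>-1$, whence
$kL>3\pi/4$. In both cases $kL>2$. Finally, $\sinh(L)>L=\coth(L)>1$, so that
\[
L^2=\coth^2(L)=1+\frac1{\sinh^2(L)}<2,
\]
and $\mu=k^2>4/L^2>2$.
\end{proof}

Multiplying the eigenfunctions of \eqref{Interval} by $\cos(m\theta)$, $m\geq0$,
and by $\sin(m\theta)$, $m\geq1$, gives an orthogonal basis of $L^2(C)$
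consisting of eigenfunctions of $Q$, with eigenvalues $\mu+m^2$. By Lemma
\ref{Spectrum}, $\mu+m^2\leq2$ exactly when $\mu\in\{-1,0\}$ and $m\in\{0,1\}$.
This leaves the following six basis elements.
\[
\begin{array}{c|l}
\text{eigenvalue}&\text{eigenfunctions}\\ \hline
-1&\cosh(x)\\
\phantom{-}0&x,\quad\cosh(x)\cos(\theta),\quad\cosh(x)\sin(\theta)\\
\phantom{-}1&x\cos(\theta),\quad x\sin(\theta)
\end{array}
\]
On the span of the first four, $Q$ is non-positive, and so $S$ is negative
definite by \eqref{Compare}. Hence
\begin{equation}\label{Lower}
\Ind(\Sigma_c)\geq4.
\end{equation}

Let $U$ be the span of all six. If a smooth function $f\neq0$ is orthogonal to
$U$, then $Q(f,f)/\|f\|^2$ is at least the seventh eigenvalue of $Q$, and so
exceeds $2$. This is Rayleigh's principle, which for the Robin problem imposes no
boundary condition on $f$ (see \cite[Chapter VI]{CH}). By \eqref{Compare},
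$S(f,f)>0$ for all such $f$. Now let $K$ be the null space of $S$, and let $W$ be
any subspace on which $S$ is negative definite. Then $W\cap K=\{0\}$ and $S$ is
non-positive on $W\oplus K$. The orthogonal projection of $W\oplus K$ to $U$ is
therefore injective, and
\begin{equation}\label{Upper}
\Ind(\Sigma_c)+\Nul(\Sigma_c)\leq6.
\end{equation}

It remains to recall the two elements of $K$ given by the rotations that tilt the
axis of $\Sigma_c$. Up to a constant factor, their normal components are
$\psi(x)\cos(\theta)$ and $\psi(x)\sin(\theta)$, where
$\psi(x):=\sinh(x)+x/\cosh(x)$. To check that these lie in $K$, observe that
$\psi$ is odd and that
\[
\psi'=\cosh(x)+\frac{1-x\tanh(x)}{\cosh(x)},\qquad
\psi''=\Big(1-\frac2{\cosh^2(x)}\Big)\psi,
\]
while $L=\coth(L)$ gives $\psi(L)=\sinh(L)+1/\sinh(L)=L\cosh(L)=L\psi'(L)$. Both
functions thus satisfy $f_{xx}+f_{\theta\theta}+2\cosh^{-2}(x)f=0$ and the Robin
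condition. Integrating \eqref{Split} by parts yields $S(f,g)=0$ for all $g$, and
so
\begin{equation}\label{Rotations}
\Nul(\Sigma_c)\geq2.
\end{equation}

Together, \eqref{Lower}, \eqref{Upper} and \eqref{Rotations} give
\[
4\leq\Ind(\Sigma_c)\leq6-\Nul(\Sigma_c)\leq4.
\]
Equality holds throughout, and Theorem \ref{Main} follows.\qed

\heading{Bibliography}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
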